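\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Prr}{\mathrm{Pr}_1}
\newcommand{\rs}{{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Orders of $\pi$-bases at density $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

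\begin{abstract}
Relative to a supercompact cardinal, it is consistent that every
regular space of countable $\pi$-character and density at most
$\aleph_2$ has a point-countable $\pi$-base. This settles the case
$\aleph_2$ of a problem of Juh\'asz, Soukup and Szentmikl\'ossy. The
same forcing answers a question of Shelah on strong colourings.
\end{abstract}

\maketitle

\section*{Introduction}

Shapirovskii \cite{Sap} proved that a compact space of countable
tightness has a point-countable $\pi$-base, and Tkachuk \cite{Tk} asked
how much of this survives without compactness. Countable
$\pi$-character is enough when the density is at most $\aleph_1$
(\cite{Tk} for countably tight spaces, \cite{JSS} in general). For
larger spaces the known theorems assume more. Gorelic \cite{Go} forbids
uncountable free sequences, and needs in addition either countable
compactness, or CH and density at most $\aleph_\omega$. Juh\'asz and
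Szentmikl\'ossy \cite{JS} bound the $\pi$-character of all continuous
images.

Some restriction is necessary. Juh\'asz, Soukup and Szentmikl\'ossy
\cite{JSS} found first-countable Tychonoff spaces with no
point-countable $\pi$-base: one of size $\aleph_{\omega+1}$ in ZFC, and
others of the least possible size, $\aleph_2$, under additional axioms.
Their Problem 4 asks for a ZFC example of size less than
$\aleph_\omega$. We show that there is no ZFC example of size
$\aleph_2$. In our model CH holds and \emph{every} regular space of
countable $\pi$-character and density at most $\aleph_2$ has a
point-countable $\pi$-base. The sizes $\aleph_n$ with $n\geq3$ remain
open.

Section 1 is set theory. We formulate a principle $\LC(\lambda)$ about
subsets of $\lambda^+$ and force it, for any given regular uncountable
$\lambda$ (Theorem \ref{con}). It is a higher analogue of the kind of
dichotomy by which Todor\v{c}evi\'c \cite{To83} eliminated $S$-spaces;
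for related results on posets of density $\aleph_1$ see \cite{SZ}. The
closest earlier construction at $\aleph_2$ is the Laver--Shelah model
\cite{LS} of CH with no $\aleph_2$-Suslin trees. We use mixed supports
in the manner of Mitchell \cite{Mi}, master conditions in the manner of
Silver, and Todor\v{c}evi\'c's idea of separating the points of a
generic set by elementary submodels. The main difficulty is to
amalgamate two conditions on infinitely many coordinates at once, and
Lemma \ref{main} is devoted to it. The section ends by showing that
$\Prr(\lambda^+,\lambda^+,2,\lambda)$ fails in the model. Shelah
\cite{Sh} asked whether $\Prr(\lambda^+,\lambda^+,\lambda^+,\lambda)$
holds for every inaccessible $\lambda$. Rinot and Zhang \cite{RZ}
derived it from $\square(\lambda^+)$, so the answer is independent.

Section 2 applies the principle to $\pi$-bases (Theorem \ref{top}).
Section 3 shows why the hypotheses of that theorem are needed.

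Cardinal functions are as in \cite{Ju}, and regular spaces are $T_1$.
For quotient forcings and lifted embeddings see \cite{Cu}. Stronger
conditions are smaller, and a poset is $\lambda$-closed if descending
sequences of length less than $\lambda$ have lower bounds. Results of
\cite{JSS} are numbered as in the arXiv version.

\section{The local covering principle}

In this section $\lambda$ is a regular uncountable cardinal, and
{\bf small} means of cardinality less than $\lambda$.

\begin{definition}
Let $\kappa>\lambda$ be regular and let $\HH$ be a family of subsets of
$\kappa$. A set $F\subseteq\kappa$ is {\bf locally covered} if each
bounded subset of $F$ is covered by a small subfamily of $\HH$. The
ideal $\I(\HH)$, which may be improper, consists of the unions of fewer
than $\kappa$ sets, each locally covered or bounded.

$\LC(\lambda)$ is the following statement, where $\kappa=\lambda^+$.
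\begin{quote}
If $\HH$ and $\A$ are families of at most $\kappa$ subsets of $\kappa$
and $\A\cap\I(\HH)=\emptyset$, then some $Q\subseteq\kappa$ meets every
member of $\A$ and has small intersection with every member of $\HH$.
\end{quote}
\end{definition}

\begin{theorem}\label{con}
Assume GCH, and let $\kappa>\lambda$ be $\kappa^+$-supercompact. Then
some $\lambda$-closed $\kappa^+$-cc poset forces
$\lambda^{<\lambda}=\lambda$, $\kappa=\lambda^+$, $2^\kappa=\kappa^+$
and $\LC(\lambda)$.
\end{theorem}

Fix $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\kappa^+$ and
${}^{\kappa^+}M\subseteq M$. We often write $j\beta$ for $j(\beta)$.
Each instance of the principle is treated in two steps. The first adds
a very thin set of candidates by initial segments. The second selects
$Q$ from the candidates by small conditions.

\begin{definition}
An {\bf interval} is a pair $\la\delta,q\ra$ with $\delta\leq q<\kappa$
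and $\cf(\delta)\geq\lambda$. We think of it as $[\delta,q]$, and call
$\delta$ its {\bf start} and $q$ its {\bf end}. A set $x$ of intervals
is {\bf sparse} if the start $\delta$ of each member exceeds the
supremum of the ends of the other members that start at or below
$\delta$.

Let $H=\la H_y:y<\kappa\ra$ with $H_y\subseteq y$, and write
$H[Y]=\bigcup_{y\in Y}H_y$. Let $\B(H)$ consist of the sets $B$ of
intervals such that
\[
\{q<\kappa:\la\delta,q\ra\notin B\}\in\I(H)
\]
for all $\delta$ of cofinality at least $\lambda$ in some club. The
poset $\RR(H)$ consists of the pairs $\la x,B\ra$ in which the
{\bf stem} $x$ is sparse and bounded in $\kappa$, $B\in\B(H)$, and
every start in $B$ exceeds the supremum of the ends in $x$. Put
\[
\la x',B'\ra\leq\la x,B\ra\quad\text{iff}\quad
x\subseteq x'\subseteq x\cup B\ \text{ and }\ B'\subseteq B.
\]
\end{definition}

The members of a sparse set are pairwise disjoint, and by the
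pressing-down lemma some club misses all of them. The family $\B(H)$ is
closed under intersections of fewer than $\kappa$ members. A small
descending sequence in $\RR(H)$ has the greatest lower bound
$\la\bigcup x_i,\bigcap B_i\ra$; this is a condition because starts
have cofinality at least $\lambda$.

\begin{definition}
Call $\beta<\kappa^+$ {\bf active} if it is the successor of a limit
ordinal, denoted $\beta^-$. We define posets $\PP_\alpha$,
$\alpha\leq\kappa^+$, with generic filters $G_\alpha$.

For active $\beta$ we choose a $\PP_{\beta^-}$-name $\dot H^\beta$ for
a sequence $H$ as above. By bookkeeping, each nice name for such a
sequence is chosen unboundedly often. Let $\RR_\beta$ be $\RR(H^\beta)$
as computed in $V[G_\beta]$. A $\PP_\beta$-name for a member of
$\RR_\beta$ is {\bf bounded} if, for some $\eta<\kappa$, its stem is
forced to lie in $\eta\times\eta$. Identify names that are forced to be
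equal, and list nice representatives of the bounded names as
$\la\dot r_{\beta,\xi}:\xi<\kappa^+\ra$.

A condition $p\in\PP_\alpha$ has four components $k_p,r_p,a_p,Y_p$.
\begin{itemize}
\item[(i)] For regular $\delta\in[\lambda,\kappa)$ and $\gamma<\alpha$,
$k_p(\delta,\gamma)\in{}^{<\lambda}(\delta^+)$. Only a small set of
$\delta$ have nonempty entries, and each $\delta$ has them for fewer
than $\delta$ many $\gamma$.
\item[(ii)] For active $\beta<\alpha$, $r_p(\beta)$ is a bounded name.
It is the largest condition for all but fewer than $\kappa$ many
$\beta$.
\item[(iii)] For active $\beta<\alpha$, $a_p(\beta)$ is a small set of
intervals and $Y_p(\beta)$ is a small subset of $\kappa$. Both are
empty outside a small set of $\beta$, and $p\rs\beta$ forces that the
stem of $r_p(\beta)$ includes $a_p(\beta)$.
\end{itemize}
Put $p'\leq p$ if the entries of $k_{p'},a_{p'},Y_{p'}$ include those
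of $k_p,a_p,Y_p$ and, for each active $\beta$, $p'\rs\beta$ forces that
$r_{p'}(\beta)\leq r_p(\beta)$ and that no member of
$a_{p'}(\beta)\setminus a_p(\beta)$ ends in $H^\beta[Y_p(\beta)]$.
\end{definition}

The definition presupposes that the earlier posets are $\kappa^+$-cc
and keep $\kappa$ regular. This is proved along with the recursion, in
Lemma \ref{ind}. Each $\PP_\alpha$ has size at most $\kappa^+$.

If $\gamma<\alpha$ and $v\leq p\rs\gamma$ in $\PP_\gamma$, replacing
$p\rs\gamma$ by $v$ gives an extension of $p$. So $\PP_\gamma$ is a
complete suborder of $\PP_\alpha$. A small descending sequence has a
canonical lower bound, its {\bf limit}: take unions in $k,a,Y$ and
names for greatest lower bounds in $r$.

The generic filter gives surjections
$f_{\delta,\gamma}:\lambda\to(\delta^+)^V$, the unions of the
$k_p(\delta,\gamma)$. It also gives the sparse set $X_\beta$, the union
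of the stems at $\beta$, and its subset $Q_\beta$, the union of the
$a_p(\beta)$. By density, $X_\beta\setminus B$ is bounded for each
$B\in\B(H^\beta)$ in $V[G_\beta]$. These objects determine the filter.

\begin{lemma}\label{det}
A condition $p$ is in $G_\alpha$ if and only if
$k_p(\delta,\gamma)\subseteq f_{\delta,\gamma}$ for all $\delta,\gamma$
and the following hold for each active $\beta<\alpha$, where
$\la x,B\ra$ is the value of $r_p(\beta)$ under $G_\beta$:
\begin{itemize}
\item $x\subseteq X_\beta\subseteq x\cup B$ and
$a_p(\beta)\subseteq Q_\beta$;
\item no member of $Q_\beta\setminus a_p(\beta)$ ends in
$H^\beta[Y_p(\beta)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, take $p'\in G_\alpha$ that forces these
statements about $p$, has $a_{p'}(\beta)\supseteq a_p(\beta)$ for all
$\beta$, and either extends $p$ or is incompatible with it. The values
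$\la x,B\ra$ and $\la x',B'\ra$ of $r_p(\beta)$ and $r_{p'}(\beta)$ are
forced by $p'$ to have the common extension $\la x\cup x',B\cap B'\ra$.
Also $p'$ forces that no member of $a_{p'}(\beta)\setminus a_p(\beta)$
ends in $H^\beta[Y_p(\beta)]$. Both statements concern $V[G_\beta]$, so
$p'\rs\beta$ forces them. Using these common extensions in $r$, and
unions in $k,a,Y$, we get a condition below $p$ and $p'$. Hence
$p'\leq p$.
\end{proof}

We shall define conditions $m_\alpha\in j(\PP_\alpha)$, with
$m_\alpha\rs j\gamma=m_\gamma$ for $\gamma<\alpha$, and prove the
following by induction. Below, $G^*$ denotes a $V$-generic filter on
the image under $j$ of the poset in question.

\begin{lemma}\label{ind}
For every $\alpha<\kappa^+$:
\begin{itemize}
\item[(a)] $m_\alpha$ is compatible with $j(p)$ for each
$p\in\PP_\alpha$, and forces that $j^{-1}[G^*]$ is $\PP_\alpha$-generic
over $V$;
\item[(b)] $\PP_\alpha$ forces that $\kappa$ is regular;
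\item[(c)] $\PP_\alpha$ is $\kappa^+$-cc.
\end{itemize}
\end{lemma}

Fix $\alpha<\kappa^+$ and assume the lemma below $\alpha$.

\begin{definition}
Let $\beta<\alpha$ be active. In $V[G_\beta]$ define
$r_\beta[\sigma]\in\RR_\beta$ for $\sigma\in{}^{<\lambda}(\kappa^+)$.
Start with the largest condition, and take greatest lower bounds at
limits. Let $r_\beta[\sigma^\frown\xi]$ be the value of
$\dot r_{\beta,\xi}$ if this extends $r_\beta[\sigma]$, and
$r_\beta[\sigma]$ otherwise. For each $\sigma$ this gives a bounded
name $\dot r_\beta[\sigma]$.

Suppose that $m_\beta\in G^*\subseteq j(\PP_\beta)$. Put
$G_\beta=j^{-1}[G^*]$ and lift $j$ to $V[G_\beta]\to M[G^*]$. Let
$f:\lambda\to\kappa^+$ be the generic function of $G^*$ with index
$(\kappa,j(\beta^-))$, and let $\la x_i,B_i\ra=r_\beta[f\rs i]$. Then
\begin{equation}\label{master}
\Big\la\ \bigcup_{i<\lambda}x_i,\ \
\{\la\delta,q\ra\in\bigcap_{i<\lambda}j(B_i):\delta>\kappa\}\ \Big\ra
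\end{equation}
belongs to $j(\RR_\beta)$ and extends
$j(\la x_i,B_i\ra)=\la x_i,j(B_i)\ra$ for every $i$, since
$B_i\subseteq j(B_i)$. By the closure of $M$, it has a name in $M$. We
let this name denote the largest condition when $m_\beta\notin G^*$. It
is bounded, with bound $\kappa$.

The condition $m_\alpha$ has these names as its entries $r(j\beta)$,
for active $\beta<\alpha$, and is trivial everywhere else.
\end{definition}

\begin{definition}
For $s\leq m_\alpha$ define $e(s)\in\PP_\alpha$ by
\[
k_{e(s)}(\delta,\gamma)=k_s(\delta,j\gamma)\quad(\delta<\kappa),
\qquad
r_{e(s)}(\beta)=\dot r_\beta[k_s(\kappa,j(\beta^-))],
\]
with all entries of $a$ and $Y$ empty. By \eqref{master},
$s\leq j(e(s))$. Put $b_s(\beta)=a_s(j\beta)\cap(\kappa\times\kappa)$.
Again by \eqref{master}, the other members of $a_s(j\beta)$ start above
$\kappa$. Let $\supp(s)$ be the small set of active $\beta<\alpha$ for
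which $a_s(j\beta)$ or $Y_s(j\beta)$ is nonempty.

Let $w\in\PP_\alpha$. The pair $\la s,w\ra$ is {\bf matched} if
$w\leq e(s)$ and $b_s(\beta)\subseteq a_w(\beta)$ for all $\beta$. A
{\bf conflict} of $\la s,w\ra$ is a tuple $\la\beta,\delta,q,y\ra$ such
that
\[
\la\delta,q\ra\in a_w(\beta)\setminus a_s(j\beta),\qquad
y\in Y_s(j\beta),\qquad s\nVdash q\notin j(\dot H^\beta)_y .
\]
Its {\bf height} is $\delta$. An extension of $s$ {\bf resolves} it by
forcing $q\notin j(\dot H^\beta)_y$.
\end{definition}

A pair has a small set of conflicts, and a common extension of $s$ and
$j(w)$ resolves them all. We order pairs coordinatewise. The
definitions give:
\begin{itemize}
\item[($\star$)] The limit of a small descending sequence of matched
pairs is matched, and each of its conflicts is a conflict of all
sufficiently late terms.
\end{itemize}

\begin{lemma}\label{amal}
Suppose that $s\leq m_\alpha$, $w\leq e(s)$, and
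$b_s(\beta)\subseteq a_w(\beta)$ whenever $Y_w(\beta)\neq\emptyset$. If
$\la s,w\ra$ has no conflicts, then $s$ and $j(w)$ have a common
extension $u$ with $r_u=r_s$ and
$a_u(j\beta)=a_s(j\beta)\cup a_w(\beta)$ for all active $\beta<\alpha$.
\end{lemma}

\begin{proof}
The condition $j(w)$ is trivial outside $j[\alpha]$, and $j$ fixes the
individual entries of $k_w,a_w,Y_w$. Let $r_u=r_s$, and take the unions
of the entries of $s$ and $j(w)$ in $k,a,Y$. Then, for each of the
fewer than $\kappa$ many $\beta$ with $r_w(\beta)=\dot r_{\beta,\xi}$
nontrivial, append $\xi$ to $\sigma=k_s(\kappa,j(\beta^-))$. The
supports are as required.

We check by induction on the coordinates that $u$ is a condition below
$s$ and $j(w)$. Only $j\beta$, for active $\beta$, needs attention.
Since $u\rs j\beta$ extends $m_\beta$ and $j(w\rs\beta)$, and
$w\leq e(s)$, it forces $r_\beta[\sigma^\frown\xi]=r_w(\beta)$. By
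\eqref{master} it forces $r_s(j\beta)\leq j(r_w(\beta))$, and hence
that the stem of $r_s(j\beta)$ includes $a_w(\beta)$. The intervals new
to $s$ respect $Y_s(j\beta)$, because there are no conflicts. If
$Y_w(\beta)\neq\emptyset$, the intervals new to $j(w)$ end above
$\kappa$, while $j(H^\beta)[Y_w(\beta)]\subseteq\kappa$.
\end{proof}

To remove conflicts we use quotients. Let $\gamma<\alpha$. By (a), the
map $p\mapsto j(p)\wedge m_\gamma$ is a complete embedding of
$\PP_\gamma$ into the completion of $j(\PP_\gamma)$ below $m_\gamma$.
For a $\PP_\gamma$-generic $G$, let $S(G)$ be the set of
$t\leq m_\gamma$ compatible with every member of $j[G]$. The following
are standard.
\begin{itemize}
\item[(Q1)] If $t\leq m_\gamma$ is compatible with $j(p)$, then some
extension of $p$ forces $t\in S(G)$.
\item[(Q2)] If $t\in S(G)$, then in an extension of $V[G]$ there is a
$V$-generic $G^*\ni t$ with $j^{-1}[G^*]=G$. Its members below
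$m_\gamma$ lie in $S(G)$, and $j$ lifts to $V[G]\to M[G^*]$.
\end{itemize}

\begin{lemma}\label{quot}
Let $t\in S(G)$ and $p\in G$.
\begin{itemize}
\item[(a)] There is $v\leq p$ in $G$ such that $\la t,v\ra$ is matched.
\item[(b)] Some $t'\leq t$ in $S(G)$ resolves all conflicts of
$\la t,p\ra$.
\item[(c)] Suppose $\gamma=\beta^-$ for an active $\beta<\alpha$, and
$Y\subseteq j(\kappa)$ is small. Let $F$ be the set of $q<\kappa$ such
that no $t'\leq t$ in $S(G)$ forces $q\notin j(\dot H^\beta)[Y]$. Then
$F$ is locally covered by $H^\beta$ in $V[G]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $G^*$ as in (Q2). As $t\leq j(e(t))$, we have $e(t)\in G$. Each
member of $b_t(\beta')$ is fixed by $j$ and lies in $j(Q_{\beta'})$, so
it lies in $Q_{\beta'}$. Small subsets of $G$ have lower bounds in $G$,
and (a) follows. For (b), take $t'\in G^*$ below $t$ and $j(p)$. For
(c), note that $F\subseteq j(H^\beta)[Y]$ in $M[G^*]$. If
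$\eta<\kappa$, then $j(F\cap\eta)=F\cap\eta$. By elementarity a small
subfamily of $H^\beta$ covers $F\cap\eta$.
\end{proof}

Next we set up a scale against which heights are measured. It is
essential that one scale, taken from $V$, serves all coordinates.

Fix any $s_0\leq m_\alpha$ and a large regular $\chi$. Let
$\la Z_\delta:\delta<\kappa\ra$ be a continuous chain of elementary
submodels of $H(\chi)$ of size less than $\kappa$, whose union $Z$
includes $\kappa$ and is closed under small sequences. We require
$\lambda+1\subseteq Z_0$. We also put into $Z_0$ the conditions $s_0$
and $m_\alpha$, the iteration up to $\alpha$ with its names, its image
under $j$, and the restrictions of $j$ to $\alpha$ and to $\PP_\alpha$.

Let $E$ be the set of $\delta<\kappa$ such that
$\cf(\delta)\geq\lambda$, $Z_\delta\cap\kappa=\delta$, and $Z_\delta$
is closed under small sequences. Since $\kappa$ is inaccessible, $E$
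contains all points of cofinality at least $\lambda$ of some club.

\begin{definition}
By recursion on active $\beta\in Z\cap\alpha$ we define sets $C_\beta$
and $B_\beta$ in $V[G_{\beta^-}]$. Say that $\beta$ is {\bf settled at
$\delta$} if every member of $X_\beta$ with start at least $\delta$ is
in $B_\beta$.
\begin{itemize}
\item $C_\beta$ is the set of $\delta\in E$ such that
$\beta\in Z_\delta$, $Z_\delta[G_{\beta^-}]\cap V=Z_\delta$, and every
active $\beta'\in Z_\delta\cap\beta$ is settled at $\delta$.
\item $B_\beta$ is the set of intervals $\la\delta,q\ra$ such that
$\delta\in C_\beta$ and $q$ lies in no member of
$Z_\delta[G_{\beta^-}]$ that is locally covered by $H^\beta$.
\end{itemize}
\end{definition}

By the $\kappa^+$-cc of $\PP_{\beta^-}$, we have
$Z[G_{\beta^-}]\cap V=Z$. Inductively, each earlier active
$\beta'\in Z$ is settled at some ordinal below $\kappa$. As $\kappa$
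remains regular, $C_\beta$ contains all points of cofinality at least
$\lambda$ of some club. Therefore $B_\beta\in\B(H^\beta)$, and $\beta$
too is settled at some ordinal below $\kappa$. We also have:
\begin{itemize}
\item[($\star\star$)] If $\delta\in C_\beta$ and
$\beta'\in Z_\delta\cap\beta$ is active, then $\delta\in C_{\beta'}$
and $\delta$ lies in no interval of $X_{\beta'}$.
\end{itemize}
The first assertion is immediate. For the second,
$Z_\delta[G_{\beta^-}]$ contains a club missing all intervals of
$X_{\beta'}$, and $\delta$ belongs to every club in this model.

A matched pair $\la s,w\ra$ is {\bf aligned at $\delta<\kappa$} if
$s\in Z_\delta$, all its conflicts have height at least $\delta$, and
$w$ forces that every $\beta\in\supp(s)$ is settled at $\delta$.

\begin{lemma}\label{main}
If $\la s,w\ra$ is aligned at some $\delta$, then $s$ and $j(w)$ are
compatible.
\end{lemma}

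\begin{proof}
We prove this for pairs in $j(\PP_\eta)\times\PP_\eta$ with
$s\leq m_\eta$, by induction on $\eta\leq\alpha$. Let $\W$ be the set
of counterexamples at $\eta$, and suppose that it is nonempty.

1) By Lemma \ref{amal}, each $z=\la s,w\ra\in\W$ has a conflict. Let
its {\bf level} $\ell(z)$ be the least height of a conflict. Then $z$
is aligned at $\ell(z)$. For every conflict $\la\beta,\delta,q,y\ra$,
the condition $w$ forces $\la\delta,q\ra\in B_\beta$. In particular all
heights are in $E$.

2) \emph{The limit of a small descending sequence in $\W$ with
nondecreasing levels is in $\W$, and its level is at least theirs.}
The limit $\la s,w\ra$ is matched and $s$ is incompatible with $j(w)$,
so it has a conflict. By ($\star$), the least height $\delta$ of a
conflict is in $E$ and is at least every earlier level. So $Z_\delta$
contains the first coordinates of all the terms, hence their sequence,
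hence $s$. Each $\beta\in\supp(s)$ is in the support of some term, so
it is forced to be settled at $\delta$.

3) In steps 3) to 6) we show that \emph{every $z=\la s,w\ra\in\W$ has
an extension in $\W$ of greater level.} Fix a conflict
$\la\beta,\delta,q,y\ra$ with $\delta=\ell(z)$, and put
$\gamma=\beta^-<\eta$. As $\gamma\in Z_\delta$, the pair
$\la s\rs j\gamma,w\rs\gamma\ra$ is aligned at $\delta$. By the
induction hypothesis and (Q1), we may work in $V[G]$, where $G$ is
$\PP_\gamma$-generic, $w\rs\gamma\in G$ and $s\rs j\gamma\in S(G)$. Any
statement about $V[G_\gamma]$ forced by $w$ is forced by $w\rs\gamma$,
and so is true here. Thus $\la\delta,q\ra\in B_\beta$. Let $\delta'$ be
the least member of $C_\beta$ above $q$.

4) Consider a conflict $\la\beta',\epsilon,q',y'\ra$ of $z$ with
$\beta'\geq\beta$ and
$\la\beta',\epsilon,q'\ra\neq\la\beta,\delta,q\ra$. We claim that
$\epsilon\geq\delta'$. We know that $\epsilon\geq\delta$, and that $w$
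forces $\epsilon\in C_{\beta'}$. It follows that $\epsilon\in C_\beta$
and $\epsilon\notin[\delta,q]$. For $\beta'=\beta$ this is because
$X_\beta$ is sparse, and for $\beta'>\beta$ it is ($\star\star$). So
$\epsilon>q$, and the claim holds.

5) Apply Lemma \ref{quot}(c) to $s\rs j\gamma$ and $Y_s(j\beta)$. The
resulting set $F$ is locally covered and belongs to $Z_\delta[G]$, so
$q\notin F$. Hence some $t_0\leq s\rs j\gamma$ in $S(G)$ forces
$q\notin j(\dot H^\beta)[Y_s(j\beta)]$. By elementarity we can take
$t_0\in Z_{\delta'}[G]\cap V=Z_{\delta'}$.

We continue with descending sequences $t_n\in S(G)\cap Z_{\delta'}$ and
$v_n\in G$, $n<\omega$. Given $t_n$, use Lemma \ref{quot}(a) to choose
$v_n\leq w\rs\gamma$ that forces $\delta'\in C_\beta$ and makes
$\la t_n,v_n\ra$ matched. Let $\la\beta',\epsilon,q',y'\ra$ be a
conflict of this pair of height less than $\delta'$. Then
$\beta',y'\in Z_{\delta'}$ because $t_n\in Z_{\delta'}$, and
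$q'<\delta'$ by ($\star\star$). So the small set of all these conflicts
belongs to $Z_{\delta'}$. By Lemma \ref{quot}(b) and elementarity, some
$t_{n+1}\leq t_n$ in $S(G)\cap Z_{\delta'}$ resolves them.

Both sequences are in $V$, as $\PP_\gamma$ is $\lambda$-closed. Their
limit $\la t,v\ra$ is matched and $t\in Z_{\delta'}$. By ($\star$) it
has no conflict of height less than $\delta'$.

6) Form $z'=\la s',w'\ra$ by replacing $s\rs j\gamma$ with $t$ and
$w\rs\gamma$ with $v$. This pair is matched: since $\gamma$ is a limit
ordinal, $e(s')$ agrees with $e(t)$ below $\gamma$ and with $e(s)$ from
$\gamma$ on. Clearly $s'\in Z_{\delta'}$. The conflicts of $z'$ at
coordinates from $\beta$ on are conflicts of $z$, so by 4) and 5) all
conflicts of $z'$ have height at least $\delta'$. The members of
$\supp(s')$ below $\gamma$ are forced to be settled at $\delta'$,
because $v$ forces $\delta'\in C_\beta$. The others were already forced
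to be settled at $\delta$. So $z'\in\W$ and
$\ell(z')\geq\delta'>\delta$.

7) We show by induction on $\nu\leq\kappa$ that every $z\in\W$ has an
extension in $\W$ of level at least $\nu$. The successor case has just
been done. Let $\nu$ be a limit, and suppose that all extensions of $z$
in $\W$ have level less than $\nu$.

If $\cf(\nu)<\lambda$, the induction hypothesis and 2) give a
descending sequence below $z$, of length $\cf(\nu)$, whose levels
increase to $\nu$. Its limit has level at least $\nu$, a contradiction.

If $\cf(\nu)\geq\lambda$, the heights less than $\nu$ of the conflicts
of any one pair are bounded in $\nu$. Choose $z=z_0\geq z_1\geq\cdots$
in $\W$ so that $\ell(z_{n+1})$ exceeds all these heights for $z_n$.
The limit is in $\W$ by 2), and by ($\star$) it has no conflict of
height less than $\nu$. This is again a contradiction.

8) Levels are less than $\kappa$, so the case $\nu=\kappa$ shows that
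$\W$ is empty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ind}]
1) For $p\in\PP_\alpha$, Lemma \ref{amal} applies to
$\la m_\alpha,p\ra$. So $m_\alpha$ and $j(p)$ have a common extension
$u$ with $r_u=r_{m_\alpha}$.

2) Let $D\subseteq\PP_\alpha$ be dense and open. The conditions in
$j(D)$ are dense, so for (a) it suffices to show that each
$s\leq m_\alpha$ in $j(D)$ is compatible with $j(w)$ for some $w\in D$.
Choose the chain $\la Z_\delta\ra$ with $s_0=s$. Obtain $w_0$ from
$e(s)$ by intersecting the second component of $r_{e(s)}(\beta)$ with
$B_\beta$, for each $\beta\in\supp(s)$. Take $\delta<\kappa$ above the
bounds of these names and above all intervals in the sets $b_s(\beta)$.
Then $w_0$ forces that each $\beta\in\supp(s)$ is settled at $\delta$.

3) The entries of $a_{w_0}$ and $Y_{w_0}$ are empty. By Lemma
\ref{amal} there is $u\leq s,j(w_0)$ with $a_u(j\beta)=a_s(j\beta)$ for
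all $\beta$, and $u\in j(D)$. Now $j(\supp(s))=j[\supp(s)]$, and $j$
fixes $\delta$ and each $b_s(\beta)$. So by elementarity there is
$w\leq w_0$ in $D$ such that, for each $\beta\in\supp(s)$, the members
of $a_w(\beta)$ starting below $\delta$ are exactly those of
$b_s(\beta)$. The pair $\la s,w\ra$ is aligned at $\delta$, and Lemma
\ref{main} completes the proof of (a).

4) By (a), each condition belongs to a generic $G_\alpha$ for which $j$
lifts to $V[G_\alpha]$, with critical point $\kappa$. This gives (b).

5) For (c) we show that $\kappa$ many names for stems suffice. Given
$\delta<\kappa$ and $A\in[\alpha]^{<\kappa}$, let $\Gamma(\delta,A)$ be
the following sequence, indexed by the order type of $A$. Its entry for
$\gamma\in A$ lists the functions $f_{\epsilon,\gamma}$ with
$\epsilon\leq\delta$ and, if $\gamma$ is active, the intersections of
$X_\gamma$ and $Q_\gamma$ with $\delta\times\delta$.

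Let $\beta<\alpha$ be active and $m_\beta\in G^*\subseteq
j(\PP_\beta)$. By the lifted embedding, the corresponding sequence
$\Gamma^*(\kappa,j[\beta])$ of $G^*$ lists all the objects
$f_{\epsilon,\gamma},X_\gamma,Q_\gamma$ of $G_\beta=j^{-1}[G^*]$. It
also lists the function $f$ used in \eqref{master}. Let $c$ be the
sequence of posets, names $\dot H^\gamma$ and lists
$\la\dot r_{\gamma,\xi}\ra$ for $\gamma\leq\beta$. Then
$c\in V_{j(\kappa)}\cap M$. Lemma \ref{det} recovers $G_\beta$ from $c$
and $\Gamma^*(\kappa,j[\beta])$, by recursion on the coordinates, and
from $G_\beta$ and $f$ we compute the stem of \eqref{master}. So this
stem equals
\[
\Psi(c,\Gamma^*(\kappa,j[\beta])),
\]
where $\Psi$ is one absolute operation, defined without parameters. (Let
$\Psi$ return $\emptyset$ on arguments of the wrong form.)

6) Call a $\PP_\beta$-name {\bf simple} if it is the canonical name for
$\Psi(c,\Gamma(\delta,A))$, for some $c\in V_\kappa$, $\delta<\kappa$
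and $A\in[\beta]^{<\kappa}$. There are only $\kappa$ simple names. By
5), $M$ sees that for the condition $u$ of 1), each nontrivial
$r_u(\beta')$ is forced by $u\rs\beta'$ to have its stem given by a
simple name. By elementarity, the conditions with this property are
dense in $\PP_\alpha$. Two of them with the same $k,a,Y$ and the same
simple names are compatible: intersect the second components of the
entries of $r$. Since $|\alpha|\leq\kappa=\kappa^{<\kappa}$, there are
only $\kappa$ possibilities for these data. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
1) Let $\PP=\PP_{\kappa^+}$. A condition is nontrivial on fewer than
$\kappa$ coordinates. Among any $\kappa^+$ conditions there are
$\kappa^+$ whose sets of nontrivial coordinates are pairwise disjoint
from some $\alpha<\kappa^+$ on. Two of these have compatible
restrictions to $\alpha$, and so are compatible. Thus $\PP$ is
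$\kappa^+$-cc, and every subset of $\kappa$ in the extension $V[G]$
lies in some $V[G_\alpha]$ with $\alpha<\kappa^+$. Hence $\kappa$
remains regular and $2^\kappa=\kappa^+$. As $\PP$ is $\lambda$-closed,
$\lambda^{<\lambda}=\lambda$ is preserved. The functions $f_{\delta,0}$
make $\kappa=\lambda^+$.

2) Let $\HH,\A\in V[G]$ be as in $\LC(\lambda)$. List the sets
$K\cap\eta$, for $K\in\HH$ and $\eta<\kappa$, as a sequence $H$ with
$H_y\subseteq y$, inserting empty sets where needed. Then
$\I(H)=\I(\HH)$. Take an active $\beta$ with $H^\beta=H$ and
$\A\subseteq V[G_\beta]$, and let $Q$ be the set of ends of members of
$Q_\beta$.

3) Each $y<\kappa$ belongs to $Y_p(\beta)$ for some $p\in G$, so
$Q\cap H_y$ is small. Since subsets of $\kappa$ of size $\lambda$ are
bounded, $Q\cap K$ is small for every $K\in\HH$.

4) Let $A\in\A$. Locally covered sets stay so in extensions, so
$A\notin\I(H)$ holds in $V[G_\beta]$. Let $p$ be any condition forcing
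this, with $r_p(\beta)$ naming $\la x,B\ra$. Since $H[Y_p(\beta)]$ is
bounded, it is forced that some $\la\delta,q\ra\in B$ has
$q\in A\setminus H[Y_p(\beta)]$. Extend $p\rs\beta$ to decide such an
interval, add it to $x$ and to $a_p(\beta)$, and keep in $B$ only the
intervals starting above $q$. This extension of $p$ forces
$q\in Q\cap A$. By genericity, $Q$ meets $A$.
\end{proof}

Recall that $\Prr(\kappa,\kappa,\mu,\lambda)$ asserts the existence of
$c:[\kappa]^2\to\mu$ with the following property. For every family of
$\kappa$ pairwise disjoint nonempty subsets of $\kappa$ of size less
than $\lambda$, and every $i<\mu$, there are members $a<b$ with
$c[a\times b]=\{i\}$. Shelah \cite{Sh} proved
$\Prr(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$ in ZFC.

\begin{theorem}\label{pr}
If $\lambda^{<\lambda}=\lambda$ and $\LC(\lambda)$ holds, then
$\Prr(\lambda^+,\lambda^+,2,\lambda)$ fails.
\end{theorem}

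\begin{proof}
Let $\kappa=\lambda^+$ and $c:[\kappa]^2\to2$. Put
$H_y=\{\xi<y:c(\xi,y)=1\}$.

1) Suppose that some locally covered $F$ is unbounded. For
$\eta<\kappa$ choose a small $Y_\eta$ with
$F\cap\eta\subseteq H[Y_\eta]$. For unboundedly many $\eta$ these sets
form a $\Delta$-system, with root $Y$ say. Recursively choose an
increasing sequence of sets
$b_i=\{\xi_i\}\cup(Y_{\eta_i}\setminus Y)$, $i<\kappa$, where
$\xi_i\in F$ is above $Y$ and $\eta_i$ is above all earlier $\xi_h$. If
$h<i$, then $c(\xi_h,y)=1$ for some $y\in b_i$. So $c$ is never
constantly $0$ on $b_h\times b_i$.

2) Otherwise $\I(H)$ is the ideal of bounded sets. Apply $\LC(\lambda)$
to the final segments of $\kappa$ to get an unbounded $Q$ with every
$Q\cap H_y$ small. By Hajnal's free set theorem \cite{Ha}, some
$Q'\in[Q]^\kappa$ has $Q'\cap H_y=\emptyset$ for all $y\in Q'$. So $c$
omits the colour $1$ on $Q'$.
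\end{proof}

If $\lambda$ is inaccessible in Theorem \ref{con}, it remains so, and
Shelah's question has a negative answer in the extension. With
$\lambda=\aleph_1$ we see that the last parameter in his ZFC theorem
cannot be raised, even under CH.

\section{Point-$\theta$ $\pi$-bases in regular spaces}

Let $\theta$ be an infinite cardinal. A family of sets is
{\bf point-$\theta$} if no point lies in more than $\theta$ of its
members. Our first lemma comes from the proof of \cite[Theorem 1]{JSS}.

\begin{lemma}\label{dense}
Let $\pi\chi(X)\leq\theta$. A family of open sets that is
point-$\theta$ on a dense subset of $X$ is point-$\theta$.
\end{lemma}

\begin{proof}
If $x$ lies in $\theta^+$ members, then some element of a local
$\pi$-base at $x$ is included in $\theta^+$ members. That element meets
the dense set.
\end{proof}

The next lemma is a variation on Shapirovskii's inequality
$d(X)\leq\pi\chi(X)^{c(X)}$. It is the only place where regularity is
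used.

\begin{lemma}\label{cell}
Let $X$ be regular with $\pi\chi(X)\leq\theta$. Suppose that $X$ has a
$\pi$-base $\bigcup_{i<2^\theta}\F_i$, where no $\F_i$ contains
$\theta^+$ pairwise disjoint sets. Then $d(X)\leq2^\theta$.
\end{lemma}

\begin{proof}
1) Take an elementary submodel $N$ of a large $H(\chi)$, of size
$2^\theta$ and closed under $\theta$-sequences, which includes
$2^\theta+1$ and contains $X$ and $\la\F_i\ra$. Suppose that $X\cap N$
is not dense. By regularity there is a nonempty open $U$ with
$\overline U\cap N=\emptyset$. Pick $x\in U$. For some
$J\subseteq2^\theta$ of size at most $\theta$, the family
$\F=\bigcup_{i\in J}\F_i$ includes a local $\pi$-base at $x$ of size at
most $\theta$. Note that $\F\in N$.

2) For $i\in J$ let $\V_i$ be a maximal disjoint subfamily of
$\{W\in\F_i\cap N:W\cap U=\emptyset\}$. Each $\V_i$ has size at most
$\theta$, so $O=\bigcup_{i\in J}\bigcup\V_i$ belongs to $N$. Also
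$x\notin\overline O$.

3) By elementarity some $x'\in(X\cap N)\setminus\overline O$ has a
local $\pi$-base included in $\F\cap N$. Since $x'\notin\overline U$,
one of its members misses $O\cup U$. This contradicts the maximality of
some $\V_i$.
\end{proof}

\begin{theorem}\label{top}
Assume $2^\theta=\theta^+$ and $\LC(\theta^+)$. Then every regular
space $X$ with $\pi\chi(X)\leq\theta$ and $d(X)\leq\theta^{++}$ has a
point-$\theta$ $\pi$-base.
\end{theorem}

\begin{proof}
1) Every nonempty open set has a nonempty open subset of least density,
and it suffices to treat each member of a maximal disjoint family of
such subsets. So assume that all nonempty open subsets of $X$ have the
same density $\mu$. If $\mu\leq\theta$, there is a $\pi$-base of size
at most $\theta$. Otherwise fix a dense set $\{d_\xi:\xi<\mu\}$ and a
$\pi$-base $\{U_q:q<\mu\}$.

2) If $\mu=\theta^+$, the sets
$U_q\setminus\overline{\{d_\xi:\xi<q\}}$ are nonempty and form a
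$\pi$-base. It is point-$\theta$ by Lemma \ref{dense}.

3) Let $\mu=\theta^{++}$. For $\xi,\zeta<\mu$ put
\[
K_\xi=\{q:d_\xi\in U_q\},\qquad A_\zeta=\{q:U_q\subseteq U_\zeta\},
\]
and let $\HH=\{K_\xi:\xi<\mu\}$. If $F$ is locally covered, then for
any $\theta^+$ of the sets $U_q$, $q\in F$, some set of at most
$\theta$ points meets them all. So they are not pairwise disjoint.

4) Suppose that $A_\zeta\in\I(\HH)$. Then $A_\zeta$ is a union of
$\theta^+=2^\theta$ sets, each locally covered or a singleton. By 3)
and Lemma \ref{cell}, $d(U_\zeta)\leq\theta^+$, contrary to 1).

5) Hence $\LC(\theta^+)$ gives a set $Q$ that meets every $A_\zeta$ and
has $|Q\cap K_\xi|\leq\theta$ for every $\xi$. The first property makes
$\{U_q:q\in Q\}$ a $\pi$-base. By the second and Lemma \ref{dense}, it
is point-$\theta$.
\end{proof}

By Theorem \ref{con}, the hypotheses can be forced for any given
$\theta$. For $\theta=\omega$ we obtain the result announced in the
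introduction.

\begin{corollary}\label{cor}
Relative to a supercompact cardinal, it is consistent with
$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_2}=\aleph_3$ that every regular
space of countable $\pi$-character and density at most $\aleph_2$ has a
point-countable $\pi$-base.
\end{corollary}

Under $\mathrm{MA}_{\aleph_1}$ there is a first-countable
zero-dimensional counterexample of size $\aleph_2$ \cite{JSS}.
Therefore:

\begin{corollary}
Relative to a supercompact cardinal, ZFC does not decide whether every
first-countable Tychonoff space of size $\aleph_2$ has a
point-countable $\pi$-base.
\end{corollary}

The counterexamples in \cite{Go} are first-countable spaces whose
spread is less than their density. In our model no such space has
spread $\aleph_1$.

\begin{corollary}
Under CH and $\LC(\aleph_1)$, every regular first-countable space $X$
with $s(X)\leq\aleph_1$ has size at most $\aleph_1$.
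\end{corollary}

\begin{proof}
If $d(X)>\aleph_1$, then $X$ has a subspace $Y$ left-separated in type
$\omega_2$, and $d(Y)=\aleph_2$. By Theorem \ref{top}, $Y$ has a
point-countable $\pi$-base. But a space with a point-countable
$\pi$-base and density $\aleph_2$ has a discrete subspace of size
$\aleph_2$ (Shapirovskii; see \cite[Theorem 6]{JSS}). So
$d(X)\leq\aleph_1$, and $|X|\leq d(X)^{\aleph_0}\leq\aleph_1$.
\end{proof}

\section{Limits of the theorem}

Two elementary examples mark the boundaries of Corollary \ref{cor}. We
claim no novelty for either.

\begin{example}\label{tree}
There is, in ZFC, a first-countable zero-dimensional Hausdorff space of
size $2^{\aleph_1}$ with no point-countable $\pi$-base.
\end{example}

Give $t\in{}^{<\omega_2}\omega$ the basic neighbourhoods
\[
U(t,n)=\{t\}\cup\{u\supsetneq t:u(\operatorname{dom}t)\geq n\},
\qquad n<\omega .
\]
They are clopen and their intersection is $\{t\}$. Given a $\pi$-base,
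choose members $W_i$ and an increasing sequence of points $t_i$,
$i<\omega_1$, with
$U(t_{i+1},0)\subseteq W_i\subseteq U(t_i{}^\frown0,0)$. The $W_i$ are
distinct, and all contain $\bigcup_it_i$.

So in the model of Corollary \ref{cor} the least size of a
first-countable regular space without a point-countable $\pi$-base is
exactly $\aleph_3$. Under GCH it is $\aleph_2$, so CH alone does not
give Theorem \ref{top} for $\theta=\omega$.

\begin{example}
There is, in ZFC, a Hausdorff space of size $\aleph_2$ and countable
$\pi$-character with no point-countable $\pi$-base.
\end{example}

We use a left-separated refinement, as is done for the real line in
\cite{JSS}. The Gleason space of the Cantor set has a countable
$\pi$-base $\{W_n:n<\omega\}$, and each $W_n$ has at least $\aleph_2$
points. Choose distinct points $x_\xi$, $\xi<\omega_2$, with $\aleph_2$
of them in each $W_n$. Refine the topology of this subspace by
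declaring each $T_\xi=\{x_\eta:\eta\geq\xi\}$ open. The sets
$W_n\cap T_\xi$ form a local $\pi$-base at $x_\xi$. The space is not
separable, so every $\pi$-base is uncountable. But among any $\aleph_1$
nonempty open sets, uncountably many include a single $W_n\cap T_\xi$.
Thus regularity cannot be dropped from Theorem \ref{top}.

\medskip
Some large cardinal is needed for Theorem \ref{con}. For regular
uncountable $\lambda$, $\square(\lambda^+)$ implies
$\Prr(\lambda^+,\lambda^+,\lambda^+,\lambda)$ \cite{RZ}, and
$\square(\lambda^+)$ holds unless $\lambda^+$ is weakly compact in $L$
\cite{To87}. By Theorem \ref{pr}, the conclusion of Theorem \ref{con}
therefore has at least the strength of a weakly compact cardinal.

We do not know whether ZFC gives a first-countable Tychonoff space
without a point-countable $\pi$-base whose size lies strictly between
$\aleph_2$ and $\aleph_\omega$. By Example \ref{tree}, a model with no
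counterexample below $\aleph_\omega$ must satisfy
$2^{\aleph_1}>\aleph_\omega$.

\end{document}
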